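\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\def\pa{\partial}
\def\les{\lesssim}
\def\om{\omega}
\def\ep{\epsilon}
\def\la{\lambda}
\def\Si{\Sigma}
\def\Lb{\underline{L}}
\def\lb{\underline{\ell}}
\def\vs{\varsigma}
\def\vt{\vartheta}
\def\vp{\varphi}
\def\hp{\hat\phi}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cY{\mathcal{Y}}
\newcommand{\D}{\mbox{$D \mkern-13mu /$\,}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Sharp energy decay for large solutions of the Maxwell-Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Maxwell-Klein-Gordon equations on $\mathbb{R}^{3+1}$ with data of arbitrary size and charge, whose chargeless part has finite energy with weight $(1+r)^p$. For every $p\geq 1$ we find the optimal decay rate of the energy flux through outgoing light cones. At late times it is $\tau^{-p}$ for $1\leq p<3$, $\tau^{-3}\log\tau$ for $p=3$ and $\tau^{-3}$ for $p>3$. The integrated local energy and the $r$-weighted energies obey corresponding bounds. No bound on higher derivatives of the data is assumed. Under such hypotheses the known rate was $\tau^{-p+\ep}$, for $1<p\leq 2$. We pass the conformal rate $\tau^{-2}$ by means of an approximate Huygens principle at the level of the energy.
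\end{abstract}

\section{Introduction}

The subject of this paper is the rate at which a large charged scalar field radiates its energy. Let $A$ be a real $1$-form on Minkowski space $\mathbb{R}^{3+1}$, with metric $m=\mathrm{diag}(-1,1,1,1)$. Put $D_\mu=\pa_\mu+iA_\mu$ and $F=dA$. The Maxwell-Klein-Gordon equations for $A$ and a complex scalar field $\phi$ read
\begin{equation}
\label{MKG}\tag{MKG}
\begin{cases}
\pa^\nu F_{\mu\nu}=J_\mu:=\Im(\phi\,\overline{D_\mu\phi}),\\
\Box_A\phi:=D^\mu D_\mu\phi=0.
\end{cases}
\end{equation}
The equations, and all the norms below, are unchanged by the gauge transformations $(A,\phi)\mapsto(A-d\xi,e^{i\xi}\phi)$.

\bigskip

Cauchy data $(E,H,\phi_0,\phi_1)$ prescribe the electric field $F_{0i}$, the magnetic field $(F_{23},F_{31},F_{12})$, $\phi$ and $D_t\phi$ at $t=0$. They are called \textsl{admissible} when $\dv E=\Im(\phi_0\overline{\phi_1})$ and $\dv H=0$. The evolution preserves the energy, which is the integral of $|D\phi|^2+|F|^2$ with $|F|^2=|E|^2+|H|^2$. It also preserves the charge
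\[
q_0=\frac1{4\pi}\int_{\mathbb{R}^3}\Im(\phi_0\overline{\phi_1})\,dx .
\]
If $q_0\neq0$, the Maxwell field has a Coulomb tail, which must be subtracted before a weighted energy can be finite.

\bigskip

Solutions are global, by the theorems of Eardley-Moncrief \cite{EM} for regular data and of Klainerman-Machedon \cite{KM} for finite energy data. The early decay results use the conformal symmetry and require vanishing charge, see \cite{GS}, \cite{CBC} and the later work \cite{Tau}. Recently Nicolas-Taujanskas \cite{NT} showed that chargeless solutions with finite conformal energy extend through null infinity. Small data with charge were treated by Lindblad-Sterbenz \cite{LS}, see also \cite{BMS}.

\bigskip

The work closest to ours is that of Yang \cite{Y}. He allowed data of any size and charge whose chargeless part has finite energy with weight $(1+r)^p$, $1<p\leq2$. He proved that the energy flux through the outgoing cone of retarded time $\tau$ is $O(|\tau|^{-p+\ep})$ for every $\ep>0$, together with integrated and $r$-weighted versions of this bound. The loss $\ep$ is caused by the charge, and it excludes the scale invariant weight $p=1$. For $p>2$ the method stops at the rate $\tau^{-2}$ as $\tau\to+\infty$, see \cite[Remark 4]{Y}.

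Later works obtain pointwise decay, at the price of weighted bounds on two more derivatives of the data. After the case of a large Maxwell field and a small scalar field \cite{Y2}, Yang-Yu \cite{YY} proved peeling estimates for large data with $p>6$. For those data the estimates give the flux decay $\tau^{-3}$. Wei-Yang-Yu \cite{WYY} treated $1<p<2$. In a remark after their Theorem 1.2 they raise the question of how the decay depends on $p$ for $2\leq p\leq6$.

\bigskip

Our purpose is to settle this question for the energy flux, for all $p\geq1$, using only the weighted energy of the data. We remove the loss in \cite{Y} and reach the scale invariant weight. We then show that the rate keeps improving after $p=2$, until it saturates at $p=3$, and we prove matching lower bounds.

\bigskip

We need some notation for the statement. Let $(t,r,\om)$ be polar coordinates, and put
\[
u=t-r,\quad v=t+r,\quad L=\pa_t+\pa_r,\quad \Lb=\pa_t-\pa_r,\quad \psi=r\phi .
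\]
Let $e_1,e_2$ be an orthonormal frame on the spheres and $\D$ the angular part of $D$. We write $\alpha_i=F_{Le_i}$, $\rho=\frac12F_{\Lb L}$, $\sigma=F_{e_1e_2}$. We work in $t\geq0$, fix $R>1$, and use the foliation of \cite{Y}:
\[
S_\tau=\{u=\tau-R,\ r\geq R,\ t\geq0\},\qquad \Si_\tau=S_\tau\cup\{t=\tau\geq 0,\ r\leq R\},\qquad \tau\in\mathbb{R}.
\]
The leaves with $\tau<0$ fill the exterior region $\{r>t+R\}$, and the others fill the interior region. The chargeless field is
\[
\tilde F=F-q_0r^{-2}\mathbf 1_{\{r>t+R\}}\,dt\wedge dr .
\]
Its components carry a tilde. The energy flux of $(\phi,\tilde F)$ through $\Si_\tau$ is
\[
\cF(\tau)=\int_{\Si_\tau\setminus S_\tau}(|D\phi|^2+|F|^2)\,dx+\int_{S_\tau}(|D_L\phi|^2+|\D\phi|^2+|\alpha|^2+\tilde\rho^2+\sigma^2)\,r^2drd\om .
\]
Let $\mathcal D_\tau$ be the union of the leaves $\Si_{\tau'}$ with $\tau'\geq\tau$ if $\tau\geq0$, and with $\tau'\leq\tau$ if $\tau<0$. The $r$-weighted energies are
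\begin{align*}
G_s(\tau)&=\int_{S_\tau}r^s(|D_L\psi|^2+r^2|\alpha|^2)\,drd\om,\\
B_s(\tau)&=\iint_{\mathcal D_\tau\cap\{r\geq R\}}r^{s-1}\Big(s(|D_L\psi|^2+r^2|\alpha|^2)+(2-s)(|\D\psi|^2+r^2\tilde\rho^2+r^2\sigma^2)\Big)drd\om dt .
\end{align*}
The data are measured by
\[
\cE_p=\int_{\mathbb{R}^3}(1+r)^p\,\mathbf e\,dx,\qquad \mathbf e=|D\phi_0|^2+|\phi_1|^2+|\tilde E|^2+|H|^2+(1+r)^{-2}|\phi_0|^2 .
\]
Note that $|q_0|\leq\cE_1$. Finally we define the rate
\[
\cR_p(\tau)=\begin{cases}
(1+|\tau|)^{-p}&\text{if }\tau<0\text{ or }p<3,\\
(1+\tau)^{-3}\log(2+\tau)&\text{if }\tau\geq0\text{ and }p=3,\\
(1+\tau)^{-3}&\text{if }\tau\geq0\text{ and }p>3.
\end{cases}
\]

\begin{thm}
\label{main}
Let $p\geq1$, and let $(F,\phi)$ be the global solution of \eqref{MKG} with smooth admissible data such that $\cE_p<\infty$. Then for all $\tau\in\mathbb{R}$ the following hold.
\begin{itemize}
\item[1.] Decay of the flux and of the integrated local energy: for every $\ep>0$,
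\[
\cF(\tau)+\iint_{\mathcal D_\tau}\frac{|D\phi|^2+|\tilde F|^2}{(1+r)^{1+\ep}}\,dxdt\leq C\,\cE_p\,\cR_p(\tau).
\]
\item[2.] Decay of the $r$-weighted energies: for every $0<s\leq\min(p,2)$,
\[
G_s(\tau)+B_s(\tau)\leq C\,\cE_p\,(1+|\tau|)^s\,\cR_p(\tau).
\]
\end{itemize}
For $p\leq2$ the constant $C$ depends only on $p$, $s$, $\ep$, $R$ and an upper bound for $|q_0|$. For $p>2$ it also depends on an upper bound for $\cE_2$.
\end{thm}

The rate cannot be improved for any $p$.

\begin{thm}
\label{sharp}
For every $p\geq1$ there are $K,c>0$ with the following property. For each $\tau$ with $|\tau|$ large, there are smooth, compactly supported, admissible data with
\[
q_0=0,\qquad \cE_p\leq K,\qquad \cF(\tau)\geq c\,\cR_p(\tau).
\]
Moreover, there is one solution with smooth, compactly supported, chargeless data for which $|\phi(t,0)|\geq ct^{-2}$ and $\cF(\tau)\geq c\tau^{-3}$ for all large $t$ and $\tau$.
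\end{thm}

Some comments on these statements follow.

\begin{remark}
If $\phi_0$ vanishes at infinity, Hardy's inequality shows that $\cE_p$ is equivalent to the norm of \cite{Y} with $\gamma_0=p-1$. Thus for $1<p\leq2$, Theorem \ref{main} gives the main theorem of \cite{Y} at the endpoint $\gamma=\gamma_0$, with the same dependence of the constants. The estimate with $s=0$ and $\gamma<\gamma_0$ stated there follows from ours with $s$ small. We do not know whether the interior flux decay holds for $p<1$.
\end{remark}

\begin{remark}
Smoothness only serves to justify the computations. No higher derivative of the data enters the constants or is required to decay. By lower semicontinuity, the bounds pass to finite energy solutions that are limits, locally in the energy norm, of smooth solutions whose data converge in the norm $\cE_p$.
\end{remark}

\begin{remark}
By Theorem \ref{sharp}, the bound $|\phi|\les(1+|u|)^{-1}(1+v)^{-1}$ of \cite{YY} is attained on the axis.\footnote{The arXiv version of \cite[Theorem 1.1]{YY} also displays $|D_L(r\phi)|\les (1+|u|)^{-1}(1+v)^{-2}$. Since $D_L(r\phi)=\phi$ on the axis, Theorem \ref{sharp} shows that the factor $(1+|u|)^{-1}$ cannot be kept in the interior. It is not needed to deduce the rate $\tau^{-3}$ from \cite{YY}.} The saturation at $\tau^{-3}$ is a nonlinear effect, since free waves with compactly supported data have no tail. For a related tail of spherically symmetric Yang-Mills fields see \cite{BCR}.
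\end{remark}

We now describe the proof. In the exterior region the charge creates an error term of critical size. As in \cite{Y}, we use Gronwall's inequality near the initial slice and the decay in $r$ far from it. We make this splitting scale invariant, with a ratio that depends on the charge. The result is a recursion between neighbouring dyadic shells, which can be summed without loss. For $p\leq2$ the interior estimates then follow by the method of Dafermos-Rodnianski \cite{DR}, as implemented in \cite{Y}.

\bigskip

The multiplier $r^pL$ loses its positivity when $p>2$, so another mechanism is needed. For free waves it is the Huygens principle: the flux at retarded time $\tau$ depends only on the data in $r\gtrsim\tau$. We prove an approximate form of this principle for \eqref{MKG}. We pass to the Einstein cylinder and write $\phi$ as a sum of solutions of the linear equation $\Box_A\vp=0$, with the true connection $A$ and with data in the annuli $r\sim2^k$. We show that the $k$-th piece retains at retarded time $\tau$ at most the fraction $C\min(1,2^k/\tau)$ of its conformal energy. Summation over $k$ gives the three regimes of $\cR_p$.

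\bigskip

The tool is the gauge covariant Kirchhoff formula, which goes back to Eardley-Moncrief \cite{EM} and Klainerman-Rodnianski \cite{KR}. So does the observation that the quadratic terms contain a factor controlled by the flux through the cone. In those works and in \cite{WYY}, the formula gives $L^\infty$ bounds in terms of higher norms. We use it at the level of the energy. Two facts make this possible. First, the tail of the formula is bounded in $L^2$ of the cone by energy fluxes alone (Lemma \ref{lemW}). Second, after integration over the vertex of the cone, the formula yields an energy estimate for $\Box_A$ (Proposition \ref{proplin}). The latter is a physical space substitute for the null form estimates of \cite{KM}; see \cite{KRT} for another physical space approach to such estimates.

\bigskip

The lower bounds come from the electromagnetic null memory described by Bieri-Garfinkle \cite{BG}. A pulse that radiates charge anisotropically leaves behind a phase that depends on the direction. This phase destroys the cancellation behind the Huygens principle for a wave arriving from far away.

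\bigskip

Section \ref{prelim} collects the energy identities and the Kirchhoff formula. Theorem \ref{main} is proved in Section \ref{ext} for $\tau<0$ and in Section \ref{int} for $\tau\geq0$. Theorem \ref{sharp} is proved in Section \ref{lower}.

\section{Preliminaries and energy identities}
\label{prelim}

Constants implicit in $\les$ may depend on $R$, on the exponents and on an upper bound for $|q_0|$. From Section \ref{sectail} on they may also depend on an upper bound for $\cE_2$.

\subsection{Estimates using the multipliers $\pa_t$, $f(r)\pa_r$ and $r^sL$}

For $\la\geq R$ put
\begin{align*}
e_s(\la)&=\int_{r\geq\la}r^s\,\mathbf e\,dx, &
\cH(t,\la)&=\int_{r\geq t+\la}(|D\phi|^2+|\tilde F|^2)(t,x)\,dx,\\
M(\la)&=\iint_{r\geq t+\la}r^{-2}|\phi||D\phi|\,dxdt, &
I_s(\la)&=\iint_{r\geq t+\la}r^{s-2}|\psi||D_L\psi|\,drd\om dt .
\end{align*}
We take the following multiplier estimates from \cite[Sections 2 and 4]{Y}. Part (i) is the energy identity for $(\phi,\tilde F)$ with the multipliers $\pa_t$ and $r^sL$, with the error term $(F-\tilde F)_{\mu\nu}X^\mu J^\nu$ for the multiplier $X$ left unestimated.

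\begin{lem}[\cite{Y}]
\label{lemY}
Let $0<s\leq2$.

\textnormal{(i)} For $\la>R$ and $\tau=R-\la$,
\begin{gather}
\label{exen}
\cH(t,\la)\leq e_0(\la)+2|q_0|\int_0^t\!\int_{r\geq t'+\la}\frac{|\phi||D\phi|}{r^2}\,dxdt',\qquad \cF(\tau)\leq e_0(\la)+2|q_0|M(\la),\\
\label{exrp}
G_s(\tau)+B_s(\tau)\les e_s(\la)+|q_0|I_s(\la).
\end{gather}
Estimate \eqref{exrp} also holds with $G_s$, $B_s$, $I_s$ restricted to $\{v\leq v_0\}$, uniformly in $v_0$.

\textnormal{(ii)} For $\tau\geq0$ the flux $\cF(\tau)$ is nonincreasing, $\phi$ vanishes at infinity along $S_\tau$, and
\begin{gather}
\label{inile}
G_0(\tau)+\iint_{\mathcal D_\tau}\frac{|D\phi|^2+|F|^2}{(1+r)^{1+\ep}}\,dxdt\les\cF(\tau),\\
\label{inrp}
\sup_{\tau'\geq\tau}G_s(\tau')+B_s(\tau)\les G_s(\tau)+\cF(\tau),\\
\label{inone}
\int_\tau^\infty\cF(\tau')\,d\tau'\les G_1(\tau)+\cF(\tau).
\end{gather}
\end{lem}

For the lower bounds we need the classical estimate of Morawetz \cite{Mo} on the axis:
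\begin{equation}
\label{axis}
\int_\tau^\infty|\phi(t,0)|^2dt\les\cF(\tau),\qquad\tau\geq0 .
\end{equation}
To obtain it, use the identity for $f(r)\pa_r$ from \cite[Section 2.2]{Y} on $\mathcal D_\tau\cap\{t\leq t_1\}$, with $f=r/(r+\eta)$. The bulk term consists of squares with coefficients $f'/2\geq0$ and $f/r-f'/2\geq0$, and of the term $-\frac1{2r}f''|\phi|^2$. The coefficient $-f''/2r$ tends to $2\pi\delta_0$ as $\eta\to0$. Since $f\leq1$ and $|(f/r)'|\leq r^{-2}$, Hardy's inequality bounds the boundary terms by $C\cF(\tau)$, uniformly in $\eta$ and $t_1$.

\subsection{Energy estimates using the conformal multiplier}

Set
\[
U=\arctan u,\quad V=\arctan v,\quad T=V+U,\quad\Theta=V-U,\quad\Omega=2\cos U\cos V .
\]
Then $\Omega r=\sin\Theta$, and $g=\Omega^2m=-dT^2+d\Theta^2+\sin^2\Theta\,d\om^2$ is the metric of $\mathbb{R}\times S^3$. Let $o\in S^3$ be the point $\Theta=0$. Its antipode is spatial infinity, and $z=\pi-\Theta$ is the distance to that antipode. The half space $t\geq0$ becomes
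\[
\cM=\{0\leq T<z\}.
\]
Its slice $\cM_T$ at time $T$ is the ball of radius $\pi-T$ about $o$. We have $\pa_T=\frac14((1+v^2)L+(1+u^2)\Lb)$. By conformal invariance, $\hp=\Omega^{-1}\phi$ satisfies
\[
(\hat\Box_A-1)\hp=0,\qquad\nabla^\nu F_{\mu\nu}=\hat J_\mu:=\Im(\hp\,\overline{D_\mu\hp}),
\]
where $\nabla$ and $\hat\Box_A$ refer to $g$. On $\cM$ we measure tensors with the Riemannian metric $g+2dT^2$. At $t=0$ we have $\Omega=2/(1+r^2)$, $\pa_t\Omega=0$ and $z\sim(1+r)^{-1}$. Hence
\begin{equation}
\label{data}
(|D\hp|^2+z^{-2}|\hp|^2+|\tilde F|^2)\,d\mathrm{vol}_{S^3}\les(1+r)^2\,\mathbf e\,dx\qquad\text{on }\cM_0 .
\end{equation}

For $P=(T_P,x)\in\cM$, let $(\chi,\vt)\in(0,\pi)\times S^2$ be polar coordinates on $S^3$ about $x$, and write $\vs=\sin\chi$. The light cones $C_P^\pm=\{T=T_P\pm\chi\}\cap\cM$ carry the measure $d\mu=\vs^2d\chi d\vt$. On $C_P^\pm$ we use a null frame $\ell=\pa_T\pm\pa_\chi$, $\lb=\pa_T\mp\pa_\chi$, $e_1$, $e_2$. For a scalar field $\vp$ and a $2$-form $G$, the components that appear in the flux of $\pa_T$ are
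\[
D^\parallel\vp=(D_\ell\vp,D_{e_1}\vp,D_{e_2}\vp),\qquad G^\parallel=(G_{\ell e_1},G_{\ell e_2},G_{\ell\lb},G_{e_1e_2}).
\]
Expanding in this frame gives, on every cone,
\begin{equation}
\label{null}
|G_{\mu\nu}D^\nu\vp|\les|G^\parallel||D\vp|+|G||D^\parallel\vp|,\qquad|\Im(D_\mu\vp\,\overline{D_\nu\vp})|\les|D^\parallel\vp||D\vp| .
\end{equation}
We also record that
\begin{equation}
\label{dJ}
(d\hat J)_{\mu\nu}=2\Im(D_\mu\hp\,\overline{D_\nu\hp})-F_{\mu\nu}|\hp|^2 .
\end{equation}

Define
\begin{align*}
\cN[\vp]&=\sup_T\int_{\cM_T}(|D\vp|^2+|\vp|^2)+\sup_{P,\pm}\int_{C_P^\pm}(|D^\parallel\vp|^2+|\vp|^2)\,d\mu,\\
\cN[G]&=\sup_T\int_{\cM_T}|G|^2+\sup_{P,\pm}\int_{C_P^\pm}|G^\parallel|^2d\mu,
\end{align*}
and let $\cN_0[\,\cdot\,]$ denote the integral over $\cM_0$. If $(\hat\Box_A-1)\vp=0$, the energy momentum tensor of $\vp$ has divergence $F_{\nu\mu}\Im(\vp\,\overline{D^\mu\vp})$. The energy identity for the Killing field $\pa_T$ therefore gives
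\begin{equation}
\label{cylen}
\cN[\vp]\les\cN_0[\vp]+\iint_{\cM}|\vp||F_{T\mu}D^\mu\vp| .
\end{equation}
Such identities are applied in the compact regions $\cM\cap\{v\leq v_0\}$, where the flux through $v=v_0$ has a good sign, and then $v_0\to\infty$. Estimate \eqref{cylen} remains true if both sides are restricted to $\{v\leq v_0,\ T\leq T_1\}$.

\begin{lem}
\label{lemH}
On every backward cone $C=C_P^-$ and every slice $\cM_T$,
\[
\|\vp\|_{L^6(C)}^2+\|\vp/\vs\|_{L^2(C)}^2+\|\vp/z\|_{L^2(C)}^2+\sup_\chi\ \vs\!\int_{S^2}|\vp|^2d\vt+\|\vp/z\|_{L^2(\cM_T)}^2\les\cN[\vp].
\]
The bounds on $C$ use only $\cN_0[\vp]$ and the flux through $C$.
\end{lem}
\begin{proof}
Restrict $|\vp|$ to the graph $T=\max(T_P-\chi,0)$ over $S^3$. Since $|X|\vp||\leq|D_X\vp|$ for every vector $X$, the restriction has $H^1(S^3)$ norm $\les\cN[\vp]^{1/2}$. The first three bounds are the Sobolev and Hardy inequalities on $S^3$. The fourth follows from the second by integrating $\pa_\chi(\vs|\vp|^2)$. The last is trivial for $T\geq1$, and for $T\leq1$ it is Hardy's inequality outside a ball.
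\end{proof}

We extend functions on $\cM$ by zero and put $[f]_P^\pm=\|f/\vs\|_{L^2(C_P^\pm)}$. Spherical means on $S^3$ are symmetric:
\begin{equation}
\label{sym}
\int_{S^3}\int_{S^2}k(x)f(\exp_x\chi\vt)\,d\vt dx=\int_{S^3}\int_{S^2}f(x)k(\exp_x\chi\vt)\,d\vt dx .
\end{equation}

\begin{lem}
\label{lemav}
For $0\leq T<\pi$ and $0<\delta\leq1$,
\[
\int_{\cM_T}([f]_P^+)^2dP\les\|f\|_{L^2(\cM)}^2,\qquad\int_{\cM_{\pi-\delta}}([f]_P^-)^2dP\les\delta\,\sup_{T'}\|f\|_{L^2(\cM_{T'})}^2 .
\]
\end{lem}
\begin{proof}
We have $([f]^\pm_P)^2=\iint|f|^2d\chi d\vt$. For the first bound use \eqref{sym} with $k=1$. For the second let $k$ be the characteristic function of the ball of radius $\delta$ about $o$. A geodesic sphere of radius $\chi$ is a round sphere of radius $\sin\chi$ in $\mathbb{R}^4$. Hence $\int k(\exp_x\chi\vt)d\vt\les\min(1,\delta^2/\sin^2\chi)$, and the integral of this over $0<\chi<\pi$ is $O(\delta)$.
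\end{proof}

\subsection{The Kirchhoff formula}

Fix $P\in\cM$ and parametrize $C_P^-$ by $(\chi,\vt)$. A prime denotes the $\chi$-derivative along the cone, that is, the derivative along $-\ell$. Let $h$ solve $D_\ell h=0$ with $h(P)=1$, so that $|h|=1$. Define a real $1$-form $a(\chi)$ and a function $j(\chi)$ on the unit sphere, and a function $W$ on the cone, by
\[
D_\vt h=i\,a\,h,\qquad j(\chi)=-\int_0^\chi\vs^2\hat J_\ell\,d\chi',\qquad W=-\vs^{-2}(i\,j+|a|^2).
\]
The norm, divergence and curl of $a$ are those of the unit sphere. Put $\hat\rho=F(\pa_T,\pa_\chi)$. The following is a form of the representation formula of \cite{EM}, \cite{KR}.

\begin{lem}
\label{lemK}
We have
\begin{equation}
\label{hodge}
|a'|\les\vs|F^\parallel|,\qquad|\curl a|\les\vs^2|F^\parallel|,\qquad\dv a=\vs^2\hat\rho+j .
\end{equation}
For every smooth complex function $f$ and $0\leq T_0<T_P$,
\begin{equation}
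\label{K}
4\pi f(P)=\int_{S^2}\bar h\,D_{\lb}(\vs f)\Big|_{T=T_0}d\vt+\int_{C_P^-\cap\{T\geq T_0\}}\frac{\bar h}{\vs}\Big(Wf-(\hat\Box_A-1)f\Big)d\mu .
\end{equation}
\end{lem}
\begin{proof}
In the gauge $h=1$, the form $a$ is the pullback of $A$ to the cone. So $a(0)=0$, $a'=-F(\ell,\pa_\vt)$ and $|\curl a|=\vs^2|F_{e_1e_2}|$. The $\ell$-component of Maxwell's equation reads $(\dv a-\vs^2\hat\rho)'=-\vs^2\hat J_\ell$. This proves \eqref{hodge}.

Let $\Delta_A$ be the covariant Laplacian on the unit sphere. Since $[D_T,D_\chi]=i\hat\rho$,
\[
\vs(\hat\Box_A-1)f=-D_\ell D_{\lb}(\vs f)+i\hat\rho\,\vs f+\vs^{-1}\Delta_Af .
\]
Multiply by $\bar h$ and integrate against $d\chi d\vt$. The first term on the right becomes $(\bar hD_{\lb}(\vs f))'$, and $\bar hD_{\lb}(\vs f)\to f(P)$ at the vertex. In the last term integrate by parts on $S^2$, and use $\overline{\Delta_Ah}=-(i\dv a+|a|^2)\bar h$. By \eqref{hodge} the terms with $\hat\rho$ cancel, and \eqref{K} follows.
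\end{proof}

For the trivial connection, $h=1$ and $W=0$. Then \eqref{K} is the usual Kirchhoff formula on $\mathbb{R}\times S^3$.

\section{Energy estimates in the exterior region}
\label{ext}

We begin with the multiplier $\pa_t$.

\begin{prop}
\label{propex}
For $0<c<1$ and $\la>R$,
\[
M(\la)+\sup_{t\geq 0}\cH(t,\la)+\cF(R-\la)\les\la^{-c}e_c(\la).
\]
\end{prop}
\begin{proof}
Write $\|\cdot\|_\om$ for the norm of $L^2(S^2,d\om)$. The field $\phi(t,\cdot)$ vanishes at spatial infinity. Radial integration and Hardy's inequality therefore give
\begin{equation}
\label{rad}
\sup_{r\geq t+\la}r\|\phi(t,r)\|_\om^2\leq\cH(t,\la),\qquad\int_{r\geq t+\la}r^{-2}|\phi|^2dx\leq4\cH(t,\la).
\end{equation}
Apply the first bound and the Cauchy-Schwarz inequality on the shell $\la\leq r-t\leq2\la$. This gives
\begin{equation}
\label{shell}
\iint_{\la\leq r-t\leq2\la}r^{-2}|\phi||D\phi|\,dxdt\leq\int_0^\infty\frac{\la^{1/2}}{(t+\la)^{3/2}}\,\cH(t,\la)\,dt .
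\end{equation}
The energy inequality for the full field $(\phi,F)$ shows that $\cH(t,\la)\les e_0(\la)+q_0^2/\la=O(\la^{-1})$. Summing \eqref{shell} over dyadic shells, we obtain the preliminary bound $M(\la)=O(\la^{-1})$.

By \eqref{exen}, the second bound in \eqref{rad} and Gronwall's inequality,
\[
\cH(t,\la)\leq(1+t/\la)^{4|q_0|}e_0(\la),\qquad\cH(t,\la)\leq e_0(\la)+2|q_0|M(\la).
\]
Let $\Lambda\geq1$. In \eqref{shell} we use the first inequality for $t\leq\Lambda\la$ and the second for $t\geq\Lambda\la$. We get
\[
M(\la)-M(2\la)\leq C_\Lambda e_0(\la)+4|q_0|\Lambda^{-1/2}M(\la).
\]
Choose $\Lambda$ so that $1-4|q_0|\Lambda^{-1/2}\geq2^{-c}$. Then $M(\la)\leq2^cM(2\la)+Ce_0(\la)$. By the preliminary bound, $2^{kc}M(2^k\la)\to0$. Iteration now yields
\[
M(\la)\les\sum_{k\geq0}2^{kc}e_0(2^k\la)\les\la^{-c}e_c(\la).
\]
The bounds for $\cH$ and $\cF$ follow from \eqref{exen}.
\end{proof}

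Next we treat the multipliers $r^sL$.

\begin{prop}
\label{proprp}
For $0<s\leq2$ and $\la>R$,
\[
G_s(R-\la)+B_s(R-\la)+I_s(\la)\les e_s(\la).
\]
\end{prop}
\begin{proof}
Let $0<c<1$ and $r=t+\la$. We integrate $D_r\phi$ over the shells $2^k\la\leq r'-t\leq2^{k+1}\la$, and use $t+2^k\la\geq\max(r,2^k\la)$. By Proposition \ref{propex},
\[
\|\phi(t,r)\|_\om\leq\sum_{k\geq0}\frac{(2^k\la)^{1/2}}{t+2^k\la}\cH(t,2^k\la)^{1/2}\les e_c(\la)^{1/2}\sum_{k\geq0}\frac{(2^k\la)^{(1-c)/2}}{\max(r,2^k\la)}\les\frac{e_c(\la)^{1/2}}{r^{(1+c)/2}} .
\]
In other words,
\begin{equation}
\label{psi}
\|\psi(t,r)\|_\om^2\les r^{1-c}e_c(r-t).
\end{equation}
Also, by Fubini's theorem,
\begin{equation}
\label{fub}
\int_\la^\infty\mu^{s-b-1}e_b(\mu)\,d\mu\leq\frac{e_s(\la)}{s-b},\qquad b<s .
\end{equation}

Suppose first that $s<2$. Choose $c\in(0,1)$ with $s-1<c<s$. Then
\[
\iint_{r\geq t+\la}r^{s-3}|\psi|^2drd\om dt\les\int_\la^\infty e_c(\mu)\int_\mu^\infty r^{s-2-c}\,drd\mu\les e_s(\la).
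\]
Hence $I_s\les e_s^{1/2}B_s^{1/2}$. We absorb this term in \eqref{exrp} on $\{v\leq v_0\}$ and let $v_0\to\infty$.

For $s=2$, use \eqref{psi} with $c=3/4$ and the case $s=3/2$. Since $e_{3/4}(\mu)\leq\mu^{-3/4}e_{3/2}(\mu)$,
\[
\int_{S_{R-\mu}}|\psi||D_L\psi|\,drd\om\les\Big(e_{3/4}(\mu)\int_\mu^\infty r^{-5/4}dr\Big)^{1/2}G_{3/2}(R-\mu)^{1/2}\les\mu^{-1/2}e_{3/2}(\mu).
\]
By \eqref{fub}, $I_2(\la)\les e_2(\la)$. Now \eqref{exrp} completes the proof.
\end{proof}

We have $e_s(\la)\leq\la^{s-p}\cE_p$ for $s\leq p$. Moreover the integrated local energy in $\mathcal D_{R-\la}$ is at most $\int_0^\infty(1+t)^{-1-\ep}\cH(t,\la)\,dt$. The two propositions therefore prove Theorem \ref{main} for $\tau<0$. Letting $\la\downarrow R$, and bounding $\cF(0)$ by the total energy, we also obtain
\begin{equation}
\label{bdry}
G_s(0)+\cF(0)\les\cE_s,\qquad1\leq s\leq2 .
\end{equation}
Here we used $q_0^2\leq|q_0|\cE_1$, and the fact that $G_s$ does not involve $\rho$.

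\bigskip

The exterior estimates also control the conformal energy in all of $\cM$. As in \cite{LS}, we cut off the Coulomb field smoothly. Let $\zeta(u)$ be smooth, with $\zeta=1$ for $u\leq-2R$ and $\zeta=0$ for $u\geq-R$. Put
\[
F^c=q_0\zeta\, r^{-2}dt\wedge dr=q_0\zeta\,\frac{dT\wedge d\Theta}{\sin^2\Theta},\qquad J^c_\mu=\nabla^\nu F^c_{\mu\nu},\qquad F^\circ=F-F^c .
\]
The form $F^c$ is closed. We have $\Theta\geq\pi/2$ on the support of $\zeta$, and $z\gtrsim1$ on the support of $\zeta'$, which contains that of $J^c$. Hence
\begin{equation}
\label{coul}
|F^c|\les|q_0|z^{-2},\qquad|J^c|+|dJ^c|\les|q_0| .
\end{equation}

\begin{prop}
\label{propconf}
$\cN[\hp]+\cN[F^\circ]\les\cE_2$.
\end{prop}
\begin{proof}
The initial energy of $(\hp,F^\circ)$ is $\les\cE_2$ by \eqref{data}. The energy momentum tensor of this pair has divergence $F^c_{\nu\mu}\hat J^\mu+F^\circ_{\nu\mu}(J^c)^\mu$. The vector density $\hat J^\mu d\mathrm{vol}_g$ equals $J^\mu dxdt$. Using the formula for $\pa_T$, and $v\leq2r$ on the support of $\zeta$, we find
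\begin{align*}
\iint_\cM|F^c_{T\mu}\hat J^\mu|&\les\iint_{u\leq-R}r^{-2}(v^2|J_L|+u^2|J_{\Lb}|)\,dxdt\les I_2(R)+\sum_{k\geq0}4^kM(2^kR)\\
&\les e_2(R)+\sum_{k\geq0}2^{3k/2}e_{1/2}(2^kR)\les\cE_2 .
\end{align*}
The second error term contributes at most $C|q_0|\cN[F^\circ]^{1/2}$. It is absorbed on $\{v\leq v_0\}$, and we let $v_0\to\infty$.
\end{proof}

\section{Energy estimates in the interior region}
\label{int}

We first note two consequences of Lemma \ref{lemY}(ii). By \eqref{inone} and the monotonicity of $\cF$,
\begin{equation}
\label{step}
\tau\cF(3\tau)\les\inf_{\tau\leq\tau'\leq2\tau}G_1(\tau')+\cF(\tau).
\end{equation}
Next, let $b=\min(p,2)$. To prove Theorem \ref{main} for $\tau\geq0$ it is enough to show
\begin{equation}
\label{goal}
\cF(\tau)\les\cE_p\cR_p(\tau),\qquad G_b(\tau)\les\cE_p(1+\tau)^b\cR_p(\tau).
\end{equation}
Indeed, the remaining bounds then follow from \eqref{inile}, \eqref{inrp} and H\"older's inequality $G_s\leq G_0^{1-s/b}G_b^{s/b}$.

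\subsection{The weights $1\leq p\leq2$}
\label{secsmall}

This is the argument of \cite{DR}, \cite{Y}, started from \eqref{bdry}. By \eqref{inrp},
\[
\sup_{\tau\geq0}G_p(\tau)+\int_0^\infty G_{p-1}(\tau)\,d\tau\les\cE_p .
\]
So for $\tau\geq1$ there is $\tau'\in[\tau,2\tau]$ with $G_{p-1}(\tau')\les\cE_p/\tau$. At this time $G_1\leq G_{p-1}^{p-1}G_p^{2-p}\les\cE_p\tau^{1-p}$. By \eqref{step},
\[
\cF(3\tau)\les\cE_p\tau^{-p}+\tau^{-1}\cF(\tau).
\]
Starting from $\cF\les\cE_p$ and applying this twice, we get \eqref{goal}.

\subsection{The tail in the Kirchhoff formula}
\label{sectail}

From now on $\cE_2<\infty$, and constants may depend on an upper bound for it. Since $z>T$ in $\cM$, Proposition \ref{propconf} and \eqref{coul} give
\begin{equation}
\label{Ffull}
\sup_{T\geq T_0}\|F\|_{L^2(\cM_T)}^2+\|F^\parallel\|_{L^2(C_P^-\cap\{T\geq T_0\})}^2\les T_0^{-1},\qquad0<T_0<\pi .
\end{equation}
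We show that $W$ obeys the same bound on the cones that we shall use.

\begin{lem}
\label{lemW}
On every backward cone $C_P^-$,
\begin{equation}
\label{jb}
\|j(\chi)\|_{L^2(S^2)}\les\cE_2\,\chi+\vs^3\int_{S^2}(|\hat J_{e_1}|+|\hat J_{e_2}|)\,d\vt .
\end{equation}
If $0<T_0<T_P$, and either $T_P\leq2T_0$ or $T_P\geq\pi-T_0$, then
\[
\|W\|_{L^2(C_P^-\cap\{T\geq T_0\})}^2\les T_0^{-1}.
\]
\end{lem}
\begin{proof}
Let $\mathcal J$ be the pullback of $\hat J$ to the cone, so that $j=\int_0^\chi\vs^2\mathcal J_\chi\,d\chi'$. We differentiate in $\vt$, write $\pa_\vt\mathcal J_\chi=\mathcal J_\vt'-(d\mathcal J)_{\chi\vt}$ and integrate by parts:
\[
\pa_\vt j=\vs^2\mathcal J_\vt-\int_0^\chi\big(2\vs\cos\chi'\,\mathcal J_\vt+\vs^2(d\mathcal J)_{\chi\vt}\big)d\chi' .
\]
Here $|\mathcal J_\vt|\leq\vs|\hp||D^\parallel\hp|$. By \eqref{dJ}, $|(d\mathcal J)_{\chi\vt}|\les\vs(|D^\parallel\hp|^2+|F^\parallel||\hp|^2)$. So the $W^{1,1}(S^2)$ norm of $j(\chi)$ is bounded by a multiple of the last term of \eqref{jb} and of
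\[
\int_{C_P^-\cap\{\chi'\leq\chi\}}\vs\Big(\frac{|\hp|}{\vs}|D^\parallel\hp|+|D^\parallel\hp|^2+|(F^\circ)^\parallel||\hp|^2+\frac{|\hp|^2}{z^2}\Big)d\mu .
\]
Since $\vs\leq\chi$ here, this integral is $\les\cE_2\chi$ by Lemma \ref{lemH} and Proposition \ref{propconf}. The embedding $W^{1,1}(S^2)\subset L^2(S^2)$ proves \eqref{jb}.

In the rest of the proof $\|\cdot\|$ is the norm of $L^2(S^2)$. By Lemma \ref{lemH}, the last term of \eqref{jb} is $\les\vs^{5/2}\|D^\parallel\hp\|$. On $S^2$ we have $\|a\|_{H^1}^2=\|\dv a\|^2+\|\curl a\|^2$. Let $0<\chi_1\leq T_P-T_0$ and $T_1=T_P-\chi_1$, so that $\chi_1\leq\pi-T_1$. From \eqref{hodge}, \eqref{Ffull} and \eqref{jb},
\begin{equation}
\label{aint}
\int_0^{\chi_1}\Big(\frac{\|j\|^2+\|a\|_{H^1}^2}{\vs^2}+\|a'\|^2\Big)d\chi\les\frac1{T_1}+\int_0^{\pi-T_1}\frac{\chi^2}{\sin^2\chi}\,d\chi\les\frac1{T_1}.
\end{equation}
Put $\vs_1=\sin\chi_1$. Either hypothesis on $T_P$ implies $\vs_1\leq\min(\chi_1,\pi-\chi_1)\leq2T_1$. On the interval $I=[\chi_1-\vs_1/2,\chi_1]$ we have $\vs\leq2\vs_1$. Therefore, by \eqref{aint},
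\[
\|a(\chi_1)\|^2\les\int_I\big(\vs_1^{-1}\|a\|^2+\vs_1\|a'\|^2\big)d\chi\les\vs_1/T_1\les1 .
\]
It follows that $\|a\|_{L^4}^4\les\|a\|^2\|a\|_{H^1}^2\les\|a\|_{H^1}^2$. Since $|W|^2d\mu=\vs^{-2}(j^2+|a|^4)\,d\chi d\vt$, the bound for $W$ follows from \eqref{aint} with $T_1=T_0$.
\end{proof}

\subsection{The linear covariant wave equation}

The next proposition is the main step. The connection $A$ is that of the nonlinear solution.

\begin{prop}
\label{proplin}
Let $0<\la\leq4$. Let $\vp$ solve $(\hat\Box_A-1)\vp=0$ on $\cM$, with smooth data supported in $\{\la/4\leq z\leq\la\}$. Then
\begin{equation}
\label{linen}
\cN[\vp]\les\cN_0[\vp],
\end{equation}
and for $0<\delta\leq1$,
\begin{equation}
\label{huy}
\int_{\cM_{\pi-\delta}}(|D\vp|^2+\delta^{-2}|\vp|^2)\les\min(1,\delta/\la)\,\cN_0[\vp].
\end{equation}
The constants do not depend on $\la$ or $\delta$.
\end{prop}

\begin{proof}[Proof of \eqref{linen}]
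We restrict $\vp$ to $\{v\leq v_0\}$; no constant will depend on $v_0$. The function
\[
\cY(T_1)=\cN_0[\vp]+\iint_{\cM\cap\{T\leq T_1,\ v\leq v_0\}}|\vp||F_{T\mu}D^\mu\vp|
\]
is bounded, continuous and nondecreasing on $[0,\pi]$. By \eqref{cylen} it controls all energies and fluxes of $\vp$ up to time $T_1$. We split $F=F^c+F^\circ$.

\smallskip
\emph{The Coulomb part.} By finite speed of propagation, $\vp$ is supported in $\la/4-T\leq z\leq\la+T$. Since $z>T$, we have $z\gtrsim T+\la$ on the support. Moreover, if $(T,y)\in\cM$, then $\vp(T',y)=0$ for $0\leq T'\leq T-\la$. We integrate $D_T\vp$ from time $\max(T-\la,0)$ to $T$, and use $\|\vp(0)\|_{L^2}\les\la\|\vp(0)\|_{L^6}$. This gives
\begin{equation}
\label{thin}
\|\vp\|_{L^2(\cM_T)}\les\la\,\cY(T)^{1/2}.
\end{equation}
Consequently
\begin{equation}
\label{cpart}
\int_{\cM_T}|\vp||F^c||D\vp|\les\frac{\la}{(T+\la)^2}\,\cY(T).
\end{equation}

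\smallskip
\emph{The remaining part.} Consider a slab $\mathcal S=\{T_0\leq T\leq T_1\}$ with $T_1-T_0\leq\min(T_0,1)$, and write $\cY=\cY(T_1)$. For $P=(T_0+\chi,x)\in\mathcal S$, apply \eqref{K} to $\vp$. By Lemmas \ref{lemH} and \ref{lemW}, the integral over the cone is at most $\|W\|_{L^2}\|\vp/\vs\|_{L^2}\les T_0^{-1/2}\cY^{1/2}$. On the base sphere, $\int|\vp|d\vt\les\chi^{-1/2}\cY^{1/2}$ by Lemma \ref{lemH}. Since $\chi\leq T_0$, we conclude that
\[
|\vp(P)|\les\chi^{-1/2}\cY^{1/2}+w(P),\qquad w(P)=\sin\chi\int_{S^2}|D\vp|(T_0,\exp_x\chi\vt)\,d\vt .
\]
Let $Q=|F^\circ_{T\mu}D^\mu\vp|\mathbf 1_{\mathcal S}$. We have $\int_{\cM_T}Q\les\cY^{1/2}$. So the first term contributes $\les(T_1-T_0)^{1/2}\cY$ to $\iint|\vp|Q$. For the second term, \eqref{sym} turns backward cones into forward cones:
\[
\iint wQ=\int_{\cM_{T_0}}|D\vp|(P)\int_{C_P^+}\frac Q\vs\,d\mu\,dP .
\]
By \eqref{null} and the flux bounds for $F^\circ$ and $\vp$ on $C_P^+$,
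\[
\int_{C_P^+}\frac Q\vs\,d\mu\les[\mathbf 1_{\mathcal S}D\vp]_P^++\cY^{1/2}[\mathbf 1_{\mathcal S}F^\circ]_P^+ .
\]
By Lemma \ref{lemav}, the right side has $L^2(\cM_{T_0})$ norm $\les(T_1-T_0)^{1/2}\cY^{1/2}$. Hence $\iint|\vp|Q\les(T_1-T_0)^{1/2}\cY$.

\smallskip
\emph{Iteration.} Together with \eqref{cpart}, this gives
\[
\cY(T_1)-\cY(T_0)\leq\kappa\,\cY(T_1),\qquad\kappa=C(T_1-T_0)^{1/2}+C\int_{T_0}^{T_1}\frac{\la\,dT}{(T+\la)^2}.
\]
Partition $(0,\pi]$ by the points $\pi(1+\eta)^{-k}$, $k\geq0$. On each of the resulting intervals $\kappa\leq C((\pi\eta)^{1/2}+\eta)$. Fix $\eta\leq1/\pi$, independently of $\la$, so that this is at most $1/2$. The sum of the numbers $\kappa$ over all the intervals is bounded independently of $\la$. Therefore $\cY(\pi)\leq\cY(0)\prod(1-\kappa)^{-1}\les\cN_0[\vp]$. Letting $v_0\to\infty$ proves \eqref{linen}.
\end{proof}

\begin{proof}[Proof of \eqref{huy}]
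Write $\cN_0=\cN_0[\vp]$. If $\la\leq32\delta$, the claim follows from \eqref{linen} and \eqref{thin}. Let $\la>32\delta$, $P\in\cM_{\pi-\delta}$ and $T_0=\la/16$. By the triangle inequality, $z\leq T+2\delta$ on $C_P^-$. So on the sphere $C_P^-\cap\{T=T_0\}$ we have $z+T<\la/4$, and $\vp$ vanishes near this sphere. The first term of \eqref{K} is therefore absent for $\vp$ and for its derivatives. Lemma \ref{lemW} applies because $\delta\leq T_0$. In particular,
\[
|\vp(P)|^2\les\|W\|_{L^2}^2\|\vp/\vs\|_{L^2}^2\les\la^{-1}\cN_0 .
\]
The volume of $\cM_{\pi-\delta}$ is $O(\delta^3)$, so this bounds the second term in \eqref{huy}.

Let $X_1,X_2,X_3$ be a left invariant orthonormal frame on $S^3=SU(2)$, with $[X_k,X_l]=2\varepsilon_{kln}X_n$. Each $X\in\{\pa_T,X_1,X_2,X_3\}$ is Killing, so
\[
(\hat\Box_A-1)D_X\vp=2iF_{\mu\nu}X^\nu D^\mu\vp+i(F_{\mu\nu}\nabla^\mu X^\nu-\hat J_X)\vp .
\]
By \eqref{null}, the right side is bounded on $C_P^-$ by a multiple of
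\[
|F^\parallel||D\vp|+|F|(|D^\parallel\vp|+|\vp|)+|\hp\,\vp||D\hp| .
\]
We apply \eqref{K} to $D_X\vp$ and use the Cauchy-Schwarz inequality on the cone. By Lemma \ref{lemH}, $\|\hp\,\vp\|_{L^2(C_P^-)}^2\les\cN_0$. With \eqref{Ffull}, \eqref{linen} and Lemma \ref{lemW} we get
\[
|D\vp(P)|\les\la^{-1/2}[D\vp]_P^-+\cN_0^{1/2}\Big([\mathbf 1_{\{T\geq T_0\}}F]_P^-+[D\hp]_P^-\Big).
\]
Now square and integrate over $P$. Lemma \ref{lemav}, \eqref{Ffull} and \eqref{linen} give the bound $C\delta\la^{-1}\cN_0$.
\end{proof}

\subsection{The Maxwell field}

\begin{prop}
\label{propmax}
For $p\geq2$ and all $\delta$ that are small in terms of $R$,
\[
\int_{\cM_{\pi-\delta}}|F|^2\les(\delta^{p-2}+\delta)\,\cE_p .
\]
\end{prop}
\begin{proof}
On $\cM_{\pi-\delta}$ we have $F=F^\circ$. Let $E^\circ$, $H^\circ$ be the electric and magnetic parts of $F^\circ$ relative to $\pa_T$, with $S^3$ oriented by the frame $X_k$. Put $Z=e^{iT}(E^\circ+iH^\circ)$. Let $J^\circ=\hat J-J^c$, with spatial part $\mathbf J$. Maxwell's equations are
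\[
\pa_TZ=i(\curl+1)Z+e^{iT}\mathbf J,\qquad\dv Z=e^{iT}J^\circ_T .
\]
In the frame $X_k$ we have $(\curl Z)_k=\varepsilon_{kln}X_lZ_n-2Z_k$. The commutation relations then give $(\curl+1)^2=1-\Delta+\nabla\dv$, where $\Delta=\sum X_k^2$ acts on each component. So the components of $Z$ solve the scalar equations
\[
(\pa_T^2-\Delta+1)Z=e^{iT}(\pa_T\mathbf J-\nabla J^\circ_T+i\curl\mathbf J+2i\mathbf J).
\]
We use \eqref{K} with the trivial connection and $T_0=0$. This writes $Z=Z^{(1)}+Z^{(2)}$, where $Z^{(1)}$ comes from the initial sphere and $Z^{(2)}$ from the cone.

The source is $O(|dJ^\circ|+|J^\circ|)$. By \eqref{null}, \eqref{dJ} and \eqref{coul}, it is bounded on $C_P^-$ by a multiple of
\[
(|D^\parallel\hp|+|\hp|)|D\hp|+z^{-2}|\hp|^2+|\hp|^2|F^\circ|+|q_0| .
\]
Lemma \ref{lemH} and Proposition \ref{propconf} give
\[
|Z^{(2)}(P)|\les[D\hp]_P^-+[\hp/z]_P^-+[F^\circ]_P^-+|q_0| .
\]
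By Lemmas \ref{lemH} and \ref{lemav}, $\|Z^{(2)}\|_{L^2(\cM_{\pi-\delta})}^2\les\delta\cE_2$.

Let $0<\eta<\delta$. If $P\in\cM_{\pi-\delta}$ has $\Theta<\delta-\eta$, its initial sphere lies in $\{\eta<z<2\delta\}$. Choose a smooth function $0\leq\beta\leq1$ that equals $1$ on this set and is supported in $\{\eta/2\leq z\leq3\delta\}$. At such points $P$, the term $Z^{(1)}$ agrees with the free wave on $\mathbb{R}\times S^3$ with data
\[
\big(\beta Z,\ i(\curl+1)(\beta Z)+\beta\mathbf J\big)\big|_{T=0}.
\]
Free waves preserve the $L^2\times H^{-1}$ norm. For these data the norm is $\les\|\beta Z\|_{L^2}+\|\beta\mathbf J\|_{L^{6/5}}$. On the support of $\beta$ we have $J^c=0$, so $\|\beta\mathbf J\|_{L^{6/5}}\leq\|\hp\|_{L^3}\|\beta D\hp\|_{L^2}$. Letting $\eta\to0$ and using \eqref{data}, we obtain
\[
\|Z^{(1)}\|_{L^2(\cM_{\pi-\delta})}^2\les\int_{\cM_0\cap\{z\leq3\delta\}}(|F^\circ|^2+|D\hp|^2)\les\delta^{p-2}\cE_p .\qedhere
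\]
\end{proof}

\subsection{The weights $p>2$}

By Section \ref{secsmall} with $p=2$, it suffices to prove \eqref{goal} for large $\tau$. Put $\delta=\pi-2\arctan(\tau-R)$, so that $\delta\sim\tau^{-1}$. Then $S_\tau$ lies on the forward cone $C^+$ with vertex $(\pi-\delta,o)$.

Take a smooth partition of unity $\beta_\la(z)$ on $(0,\pi]$, indexed by $\la=4\cdot2^{-k}$, $k\geq0$, with $\beta_\la$ supported in $[\la/4,\la]$ and $|\nabla\beta_\la|\les\la^{-1}$. Let $\vp_\la$ solve $(\hat\Box_A-1)\vp_\la=0$ with data $\beta_\la(\hp,D_T\hp)|_{T=0}$. Then $\hp=\sum\vp_\la$, and the sum is locally finite in $\cM$. By \eqref{data},
\[
\sum_\la\la^{2-p}\cN_0[\vp_\la]\les\cE_p .
\]
We sum the square roots of \eqref{huy}, apply the Cauchy-Schwarz inequality in $\la$, and add Proposition \ref{propmax}. The result is
\begin{equation}
\label{Kd}
\mathcal K:=\int_{\cM_{\pi-\delta}}(|F|^2+|D\hp|^2+\delta^{-2}|\hp|^2)\les\cE_p\sum_\la\min(1,\delta/\la)\,\la^{p-2}\les\cE_p\,\tau^2\cR_p(\tau).
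\end{equation}
Indeed, the sum is comparable to $\delta^{p-2}$ for $p<3$, to $\delta\log(1/\delta)$ for $p=3$, and to $\delta$ for $p>3$.

By the energy identity for $(\hp,F)$, the energies on later slices and the flux through $C^+$ are $\les\mathcal K$. Integrating $D_T\hp$ in time from $\cM_{\pi-\delta}$ gives $\delta^{-2}\|\hp\|_{L^2(C^+)}^2\les\mathcal K$. The cone $C^+$ is a graph over the ball $\Theta<\delta/2$. Hardy's inequality on that ball then gives $\|\hp/\Theta\|_{L^2(C^+)}^2\les\mathcal K$. On $S_\tau$ we have $\psi=\sin\Theta\,\hp$, $L=2(1+v^2)^{-1}\pa_V$ and $dr=\frac12(1+v^2)dV$. Therefore
\begin{align*}
G_2(\tau)&=\int_{S_\tau}\frac{2r^2}{1+v^2}\big(|D_V(\sin\Theta\,\hp)|^2+|F(\pa_V,\pa_\om)|^2\big)dVd\om\\
&\les\int_{C^+}\big(|D^\parallel\hp|^2+\Theta^{-2}|\hp|^2+|F^\parallel|^2\big)d\mu\les\mathcal K .
\end{align*}
With \eqref{Kd}, this is the second bound in \eqref{goal}.

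Finally, \eqref{inrp} with $s=2$ gives $\int_\tau^{2\tau}G_1\les G_2(\tau)+\cF(\tau)$. We already know that $\cF(\tau)\les\cE_2\tau^{-2}$. So \eqref{step} yields
\[
\cF(3\tau)\les\tau^{-2}G_2(\tau)+\tau^{-1}\cF(\tau)\les\cE_p(\cR_p(\tau)+\tau^{-3})\les\cE_p\cR_p(3\tau).
\]
The proof of Theorem \ref{main} is complete.

\section{Lower bounds for the energy flux}
\label{lower}

We now prove Theorem \ref{sharp}. The rate $|\tau|^{-p}$ is attained by linear fields. Let $\phi=0$, and let $F$ be a free Maxwell field with smooth compactly supported data. For $\mu\geq1$, the fields $\mu^{-(3+p)/2}F(t/\mu,x/\mu)$ have bounded $\cE_p$. For $\tau<0$, choose $F$ with nonzero flux through $\{r=t+1\}$ and take $\mu=R-\tau$. For $\tau>0$, choose $F$ with $F(2,0)\neq0$ and take $\mu=\tau$; then $\cF(\tau)$ is at least the energy in $\{t=2\mu,\ r\leq\mu\}$. In both cases $\cF(\tau)\geq c\mu^{-p}$.

The cases with $p\geq3$ and $\tau>0$ rest on the following family.

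\begin{prop}
\label{proplow}
There are $K,c>0$ such that for every large $N$ there are smooth, compactly supported, admissible data with $q_0=0$, $\cE_3\leq K$ and
\[
|\phi(t,0)|\geq c\sqrt N\,t^{-2}\qquad\text{for all }t\geq e^{2N}.
\]
\end{prop}

By \eqref{axis}, these solutions satisfy $\cF(\tau)\gtrsim N\tau^{-3}$ for $\tau\geq e^{2N}$. The choice $N=\frac12\log\tau$ settles $p=3$. One fixed $N$ settles $p>3$ and the last assertion of Theorem \ref{sharp}.

\begin{proof}
\emph{The data.} For $k\in C_c^\infty(\mathbb{R})$, the function $w[k]=r^{-1}(k(u)-k(v))$ is a smooth free wave. Fix a real odd $k_0\neq0$ supported in $[-1,1]$. Fix also a smooth real function $\beta$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put
\[
k_N(y)=\sqrt N\,\beta(N^{-1}\log|y|),\qquad\phi^{\rm core}=(1+i\pa_{x_1})w[k_0],\qquad\phi^{\rm far}=\pa_{x_1}w[k_N].
\]
At $t=0$ we have $\pa_t\phi^{\rm core}=0$ and $\phi^{\rm far}=0$. For $0<\varepsilon\leq1$, take at $t=0$
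\[
A=0,\qquad E=H=0,\qquad\phi_0=\varepsilon\phi^{\rm core},\qquad\phi_1=\varepsilon\pa_t\phi^{\rm far}=-2\varepsilon\,\pa_{x_1}\big(k_N'(r)/r\big).
\]
Then $\phi_0$ is supported in $r\leq1$. The function $\phi_1$ is supported in $e^N\leq r\leq e^{2N}$, where $|\phi_1|\les\varepsilon N^{-1/2}r^{-3}$. So the data are admissible, $q_0=0$, and $\cE_3\les\varepsilon^2$ uniformly in $N$.

A real free wave with $A=0$ solves \eqref{MKG}. By finite speed of propagation, the solution in $\{u\leq-1\}$ is therefore $A=0$, $\phi=\varepsilon\phi^{\rm far}$, up to a gauge transformation. In particular $F$ and $J$ vanish there.

\smallskip
\emph{The radiated charge.} For $v\geq2$, consider the following moment of the charge flux through an incoming cone:
\[
\mathfrak m(v)=\int_{-2}^v\int_{S^2}\om_1\,\Im(\psi\,\overline{D_u\psi})(u,v,\om)\,d\om du .
\]
The cones $v=\mathrm{const}$ are the cones $C_P^-$ with vertex on the axis, and on them $\vs\hp=\psi$. Since $\hat J$ is conserved, $|\nabla^\mu(\om_1\hat J_\mu)|\leq\vs^{-1}|\hp||D^\parallel\hp|$. The divergence theorem, Lemma \ref{lemH} and Proposition \ref{propconf} give
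\begin{equation}
\label{mvar}
|\mathfrak m(v)-\mathfrak m(v_1)|\les\cE_2\,(\arctan v-\arctan v_1)\les\varepsilon^2/v_1,\qquad v\geq v_1\geq2,
\end{equation}
uniformly in $\varepsilon$ and $N$.

Let $\mathfrak m^{\rm core}$ be the same moment for the free wave $\phi^{\rm core}$. For $v>1$,
\[
r\phi^{\rm core}=k_0(u)-i\om_1\big(k_0'(u)+k_0(u)/r\big).
\]
Hence, as $v\to\infty$,
\[
\mathfrak m^{\rm core}(v)\to\int_{S^2}\om_1^2\,d\om\int\big(k_0k_0''-(k_0')^2\big)du=-\frac{8\pi}3\int(k_0')^2du\neq0 .
\]
If $e^N>v_1$, the solution on the compact set $\{t\geq0,\ v\leq v_1\}$ does not depend on $N$. In the Lorenz gauge \eqref{MKG} is a semilinear wave system. So on this set $(A,\phi)=(0,\varepsilon\phi^{\rm core})+O_{v_1}(\varepsilon^2)$ in $C^1$, and $\mathfrak m(v_1)=\varepsilon^2\mathfrak m^{\rm core}(v_1)+O_{v_1}(\varepsilon^3)$. We first fix $v_1$ large and then take $\varepsilon$ small. By \eqref{mvar}, there is $c_1>0$ such that
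\begin{equation}
\label{mlow}
|\mathfrak m(v)|\geq c_1\varepsilon^2\qquad\text{for all }v\geq v_1,\text{ all small }\varepsilon\text{ and all }N>\log v_1 .
\end{equation}

\smallskip
\emph{The phase.} Let $P$ be the point on the axis at time $t\geq e^{2N}$. We apply \eqref{K} to $\hp$, with the base sphere $\{u=-2,\ v=t\}$. For large $N$ we have $T_0=\arctan t-\arctan2\geq1/4\geq\pi-T_P$. By Lemmas \ref{lemH} and \ref{lemW}, the integral over the cone is $O(1)$, uniformly in $N$ and $t$.

On the base sphere we use the gauge $A=0$. There $h=e^{i(\theta_0+\theta)}$, where $\theta_0$ is a constant and $\theta$ is a real function on $S^2$ with mean zero. Then $a=d\theta$, and \eqref{hodge} gives $\Delta_{S^2}\theta=j$. Since $\hat J=0$ on this sphere, \eqref{jb} gives $\|\theta\|_{L^2}\les\|j\|_{L^2}\les\varepsilon^2$. Moreover,
\[
\int_{S^2}\theta\,\om_1\,d\om=-\frac12\int_{S^2}j\,\om_1\,d\om=\frac12\mathfrak m(t).
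\]
We use $|e^{-i\theta}-1+i\theta|\leq\theta^2/2$ and \eqref{mlow}. After fixing $\varepsilon$ small enough, we get
\[
\Big|\int_{S^2}\bar h\,\om_1\,d\om\Big|\geq\frac{c_1}2\varepsilon^2-C\varepsilon^4\geq\frac{c_1}4\varepsilon^2 .
\]
For $u=-2$ and $v\geq e^{2N}$ we have $\psi=-\varepsilon\sqrt N\om_1/r$. Since $\lb=(1+v^2)\pa_v$, on the base sphere
\[
D_{\lb}(\vs\hp)=\varepsilon\sqrt N\,\frac{1+v^2}{2r^2}\,\om_1,\qquad\frac{1+v^2}{2r^2}\geq\frac12 .
\]
Formula \eqref{K} now gives $4\pi|\hp(P)|\geq\frac18c_1\varepsilon^3\sqrt N-C$. As $\phi(t,0)=2(1+t^2)^{-1}\hp(P)$, the proposition follows for large $N$.
\end{proof}

\end{document}
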